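\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hgt}{ht}

\title{Hard Lefschetz for Flag Varieties\\ in characteristic at least the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an infinite field of characteristic $p$ at least the Coxeter number, we determine the degrees in which a general weight satisfies hard Lefschetz on the cohomology of a flag variety. Except for six primes in type $E_8$, we also find the kernel and the rank of all its powers. The result extends to many partial flag varieties, including all those of type $A$, but not to symplectic Grassmannians.
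\end{abstract}

\section{Introduction}

On the rational cohomology of a complex projective manifold, the ranks of the powers of an ample class are determined by the Betti numbers. This is the content of the hard Lefschetz theorem. With coefficients in a field $\kk$ of characteristic $p>0$ these ranks can drop.

\begin{dfn}
Let $X$ be a complex projective manifold of dimension $d$. A class $\lambda\in H^2(X,\kk)$ has the \emph{Hard Lefschetz Property} (HLP) if $\lambda^k:H^{d-k}(X,\kk)\ra H^{d+k}(X,\kk)$ is bijective for all $k>0$. It has the \emph{Weak Lefschetz Property} if every map $\lambda:H^j(X,\kk)\ra H^{j+2}(X,\kk)$ has maximal rank.
\end{dfn}

Let $X=G/B$ be the flag variety of a complex semisimple group and let $\kk$ be infinite. Patimo \cite{Pa} proved that some class has the HLP if and only if $p>d$, with three additional cases: type $A_2$ with $p=2$, type $B_2$ with $p=3$ and type $G_2$ with $p=5$.

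His motivation was modular representation theory, where the basic threshold is the Coxeter number $h$. This is usually much smaller than $d$, since a simple group of rank $n$ has $d=nh/2$. We therefore ask:

\begin{question}\label{question}
Suppose only that $p\geq h$. In which degrees does hard Lefschetz hold on $H^*(X,\kk)$? Where it fails, what is the kernel of $\lambda^k$?
\end{question}

For $p\geq h$ every $\lambda$ satisfies $\lambda^p=0$, so the kernel of $\lambda^k$ contains the image of $\lambda^{p-k}$. We show that for general $\lambda$ this is the whole kernel, in all the degrees where $\lambda^k$ would be injective in characteristic $0$. For six primes in type $E_8$ we prove this in a smaller range of degrees. The first half of Question \ref{question} is answered without exceptions: $\lambda^k:H^{d-k}\ra H^{d+k}$ is bijective precisely when $d+k<2p$.

We know of no work on flag varieties that goes beyond \cite{Pa}. Much more is known for monomial complete intersections: their Jordan types are governed by the Han--Monsky ring \cite{HM}, and their Weak Lefschetz Property was studied in \cite{KV} and recently characterized in \cite{KMRR}.

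Several of our tools come from earlier work. The degeneration of a flag variety to a product of maximal parabolic ones is the method of \cite{Pa}, and has algebraic counterparts in \cite{HW,McD,IMM}. Discarding Jordan blocks of size $p$ is the idea behind the Verlinde category \cite{GM}. Our statements on minuscule and adjoint representations are close to Seitz's results on tilting modules \cite{Se}; we prove them with the Casimir element, which is also used in \cite[\S 6]{Pa}.

In general a degeneration only bounds ranks from below. The new observation is that $\lambda^p=0$ lets us replace injectivity by the exactness of a complex. Exactness passes from a degeneration to the general weight and determines the ranks. In type $F_4$ with $p=13$ the degenerate complex is not exact, and we give a different argument based on a matrix factorization \cite{Ei}. No computer calculation is needed.

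\subsection*{Structure of the paper}

The results are stated in \S 2. In \S 3 we attach an invariant $\nu$ to a graded operator with $e^p=0$. In \S 4 we prove that $\lambda^p=0$ and bound $\nu$ by a degeneration. The maximal parabolic flag varieties are treated in \S 5, and type $F_4$ in characteristic $13$ in \S 6. The positive results are deduced in \S 7, and \S 8 contains the counterexamples.

\section{Main result}

Let $G$ be a simply connected complex semisimple group of rank $n$, with Borel subgroup $B$, root system $\Phi$ and Weyl group $W$. Put $X=G/B$ and $d=\dim X=|\Phi^+|$. Let $h$ be the largest Coxeter number of a simple factor of $G$. Throughout, $\kk$ is an infinite field of characteristic $p>0$ and cohomology has coefficients in $\kk$. We call the elements of $H^2$ \emph{weights}. A \emph{general} weight is one lying in a suitable non-empty Zariski open set. We set
$$\delta=(\text{number of simple factors of type }E_8)\cdot\max(0,59-p).$$
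Thus $\delta=0$ unless $G$ has a factor of type $E_8$ and $p\leq 53$.

\begin{teo}\label{main}
Let $p\geq h$. Every weight satisfies $\lambda^p=0$. A general weight satisfies
\begin{equation}\label{exact}
\Ker\big(\lambda^k:H^{2i}(X)\ra H^{2i+2k}(X)\big)=\lambda^{p-k}\cdot H^{2(i+k-p)}(X)
\end{equation}
for all $0<k<p$ and all $i$ with $2i+k\leq d-\delta$.
\end{teo}

The next statement involves no correction in type $E_8$.

\begin{teo}\label{degrees}
Let $p\geq h$, and let $i\geq 0$ and $k\geq 1$ satisfy $2i+k\leq d$. If $i+k<p$, then $\lambda^k$ is injective on $H^{2i}(X)$ for general $\lambda$. If $i+k\geq p$, it is not injective for any $\lambda$. In particular:
\begin{enumerate}[i)]
\item for $1\leq k\leq d$ with $k\equiv d \pmod 2$, there is a weight such that $\lambda^k:H^{d-k}(X)\ra H^{d+k}(X)$ is bijective if and only if $2p>d+k$;
\item there is a weight with the Weak Lefschetz Property if and only if $p>\lceil d/2\rceil$.
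\end{enumerate}
\end{teo}

Imposing \emph{(i)} for all $k$ recovers the theorem of \cite{Pa} for $p\geq h$. As $d\geq h-1$, this includes every prime $p>d$.

Write $b_i=\dim H^{2i}(X)$, and let $m_1,\ldots,m_n$ be the exponents of $W$.

\begin{cor}\label{ranks}
Let $p\geq h$ and let $\lambda$ be general. For $0<k<p$ and $2i+k\leq d-\delta$, the rank of $\lambda^k$ on $H^{2i}(X)$ is
$$\sum_{j\geq 0}\big(b_{i-jp}-b_{i+k-(j+1)p}\big).$$
If $\delta=0$, then $H^*(X)$ is isomorphic, as a graded $\kk[\lambda]$-module, to
$$\kk[y_1,\ldots,y_n]/(y_1^{m_1+1},\ldots,y_n^{m_n+1}),\qquad \deg y_j=2,\quad\lambda=y_1+\ldots+y_n.$$
\end{cor}

\begin{ex}
In type $B_3$ we have $h=6$ and $d=9$. In characteristic $0$ a general weight has Jordan blocks of sizes $10,8,8,6,6,4,4,2$. For $p=7$ the sizes are $7,7,7,7,7,7,4,2$, and $\lambda^k:H^{9-k}\ra H^{9+k}$ is bijective for $k=1,3$ but not for $k=5,7,9$.
\end{ex}

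\begin{rmk}
The hypothesis $p\geq h$ cannot be weakened to $p\geq h-1$. The three rank two cases of \cite{Pa} have $p=h-1<d$, and there $\lambda^p\neq 0$. We prove nothing new for $p<h$. We also leave open whether \eqref{exact} holds for $d-\delta<2i+k\leq d$ in type $E_8$ with $p\in\{31,37,41,43,47,53\}$.
\end{rmk}

We now turn to partial flag varieties. Call a parabolic subgroup $P$ \emph{tame} if there is a chain of parabolic subgroups $G=P_0\supset P_1\supset\ldots\supset P_s=P$ in which each $P_{j-1}/P_j$ is a minuscule or cominuscule flag variety of a simple factor of the Levi subgroup of $P_{j-1}$. In type $A$ all parabolic subgroups are tame. In types $B_n$, $C_n$ and $D_n$, so are those contained in the stabilizer of a maximal isotropic subspace.

\begin{teo}\label{partial}
Let $P$ be tame and $p\geq h$. Then \eqref{exact} holds on $G/P$ for general $\lambda$, all $0<k<p$ and all $i$ with $2i+k\leq\dim G/P$. A weight with the HLP on $G/P$ exists if and only if $p>\dim G/P$.
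\end{teo}

Some restriction on $P$ is necessary. In fact, no bound on $p$ that is linear in the dimension guarantees the HLP on all partial flag varieties.

\begin{teo}\label{counter}
For $n\geq 4$ let $Y_n$ be the variety of isotropic $3$-planes in a symplectic space of dimension $2n$, so that $\dim Y_n=6n-12$. Let $p>\dim Y_n$ be a prime dividing $16n^2-52n+37$. Then no weight has the HLP on $Y_n$. Among these pairs $(n,p)$ the ratio $p/\dim Y_n$ is unbounded.
\end{teo}

The first two examples are $(n,p)=(4,17)$ and $(5,59)$, of dimensions $12$ and $18$.

\section{The Strings of a Nilpotent Operator}

In \S\S 3--6 cohomological degrees are halved, so that weights have degree $1$.

By a \emph{module} we mean a finite dimensional graded $\kk$-vector space $V$ with an operator $e$ of degree $1$ such that $e^p=0$. The degrees are integers, except for spin representations, where they may lie in $\frac12+\Z$. On a tensor product $e$ acts as $e\otimes 1+1\otimes e$.

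The \emph{string} $[a,b]$ is the cyclic module which is one-dimensional in the degrees $a,a+1,\ldots,b$. Its \emph{length} is $b-a+1$, and we call it \emph{short} if its length is less than $p$. Every module is a direct sum of strings, unique up to isomorphism and order.

\begin{dfn}
We denote by $\nu(V)$, or $\nu(V,e)$, the minimum of $a+b$ over the short strings $[a,b]$ of $V$. If there are none, we set $\nu(V)=\infty$.
\end{dfn}

Passing to a direct summand cannot decrease $\nu$, and shifting all degrees by $s$ adds $2s$ to $\nu$.

\begin{lemma}\label{nu}
For an integer $m$, we have $\nu(V)\geq m$ if and only if
$$V^i\cap\Ker e^k=e^{p-k}V^{i+k-p}\qquad\text{whenever }0<k<p\text{ and }2i+k\leq m.$$
In an algebraic family of modules of constant graded dimension, the condition $\nu\geq m$ is open.
\end{lemma}
\begin{proof}
We may take $V=[a,b]$. The two sides differ exactly when
$$a\leq i\leq b<i+k<a+p.$$
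These inequalities imply that the string is short and that $2i+k\geq a+b+1$. If the string is short, they hold for $i=a$ and $k=b-a+1$, and then $2i+k=a+b+1$. This proves the equivalence.

Since $e^p=0$, the two sides agree if and only if the rank of $e^k$ on $V^i$ and the rank of $e^{p-k}$ on $V^{i+k-p}$ add up to at least $\dim V^i$. This is an open condition.
\end{proof}

The following is a form of the known rule for tensor products of Jordan blocks, cf.\ \cite{HM,GM}.

\begin{lemma}\label{tensor}
We have $\nu(V\otimes V')=\nu(V)+\nu(V')$.
\end{lemma}
\begin{proof}
Put $J_r=[0,r-1]$ for $1\leq r\leq p$. The module $J_p\otimes V$ is generated by $J_p^0\otimes V$ and has dimension $p\dim V$, so it has no short strings.

For $r<p$, write $J_2\otimes J_r=\kk[x,y]/(x^2,y^r)$ with $e=x+y$. It is generated by $1$ and $x$, and $e^r\cdot 1=rxy^{r-1}\neq 0$. Counting dimensions gives
$$J_2\otimes J_r\cong[0,r]\oplus[1,r-1],$$
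where the second string is absent if $r=1$. By induction, all short strings $[a,b]$ of $J_2^{\otimes m}$ have $a+b=m$, and $J_r$ is a summand of $J_2^{\otimes(r-1)}$.

Hence all short strings of $J_r\otimes J_s$ have $a+b=(r-1)+(s-1)$. If $r,s<p$ there is at least one, because $p\nmid rs$. The lemma follows by shifting degrees and taking direct sums.
\end{proof}

\begin{lemma}\label{casimir}
Let $p$ be odd, $m\in\Z$ and $V$ a $\Z$-graded module. Suppose that there is an operator $f$ of degree $-1$ such that $[e,f]$ acts on each $V^i$ as $2i-m$. Suppose also that every string $[a,b]$ of $V$ satisfies $2a\leq m\leq 2b$. Then every short string has $a+b=m$.
\end{lemma}
\begin{proof}
Put $H=[e,f]$. The Casimir operator
$$\Omega=(H+1)^2+4fe=(H-1)^2+4ef$$
has degree $0$ and commutes with $e$ and $f$. After extending scalars and passing to a generalized eigenspace, we may assume that it has a single eigenvalue.

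Let $[a,b]$ be a string of $V$. Then $V^b\cap\Ker e$ and $V^a/eV^{a-1}$ are non-zero, and $\Omega$ acts on them as $(2b-m+1)^2$ and $(2a-m-1)^2$. So $p$ divides the difference of these integers, which is $4(b-a+1)(a+b-m)$. If the string is short, then $p$ divides $a+b-m$. But $2a\leq m\leq 2b$ gives $|a+b-m|\leq b-a<p$.
\end{proof}

\section{The Degeneration of a Flag Variety}

Assume $p\geq h$. The torsion primes of $G$ are smaller than $h$, so by \cite{De} the ring $H^*(X)$ is generated by weights and is the coinvariant algebra of $W$. For a parabolic subgroup $P$, the ring $H^*(G/P)$ is a subring of $H^*(X)$, spanned by Schubert classes \cite{BGG}. If $p\nmid|W|$, it is the ring of invariants of the Weyl group of $P$.

\begin{lemma}\label{frobenius}
If $p\geq h$, every weight on $G/P$ satisfies $\lambda^p=0$.
\end{lemma}
\begin{proof}
We may assume $P=B$ and $p\leq d$. As the $p$-th power map is additive, we may also assume that $\lambda$ is integral. We use the degree formula \cite{Ste}:
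$$\int_X\mu^d=d!\,D(\mu),\qquad D(\mu)=\prod_{\alpha\in\Phi^+}\frac{\langle\mu,\alpha^\vee\rangle}{\hgt(\alpha^\vee)}.$$
All heights are less than $h$, so the polynomial $D$ has coefficients in $\Z_{(p)}$. Polarizing, we obtain for integral weights $\mu_j$
$$\int_X\lambda^p\mu_1\cdots\mu_{d-p}=\partial_\lambda^p\,\partial_{\mu_1}\cdots\partial_{\mu_{d-p}}D.$$
The operator $\partial_\lambda^p/p!$ preserves polynomials with coefficients in $\Z_{(p)}$, so this number is divisible by $p$. Since weights generate $H^*(X)$, Poincar\'e duality gives $\lambda^p=0$.
\end{proof}

The next lemma adapts the degeneration of \cite[\S 4]{Pa} to the invariant $\nu$.

\begin{lemma}\label{degeneration}
Let $A$ be a finite dimensional commutative algebra, graded in non-negative degrees, with $A^0=\kk$ and $u^p=0$ for all $u\in A^1$. Let $C$ be a graded subalgebra over which $A$ is free, and put $F=A/C^{>0}A$. If $t\in C^1$ and $\mu\in A^1$, then
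$$\nu(A,t+\eps\mu)\geq\nu(C,t)+\nu(F,\mu)$$
for all but finitely many $\eps\in\kk$.
\end{lemma}
\begin{proof}
Lift a homogeneous basis of $F$ to a homogeneous $C$-basis $\{u_j\}$ of $A$. This identifies $A$ with $C\otimes F$. In this basis multiplication by $\mu$ is a matrix $\sum_{r\geq 0}\mu_r$, where $\mu_r$ has entries in $C^r$. The operator $\mu_r$ raises the $F$-degree by $1-r$, and $\mu_0=1\otimes\mu$.

For $\eps\neq 0$ let $g$ act on $Cu_j$ as $\eps^{-\deg u_j}$. Then
$$g(t+\eps\mu)g^{-1}=t\otimes 1+1\otimes\mu+\sum_{r\geq 1}\eps^r\mu_r.$$
The right hand side defines a family of modules for all $\eps\in\kk$, and its member at $\eps=0$ is $C\otimes F$. We conclude by Lemmas \ref{nu} and \ref{tensor}.
\end{proof}

For a partial flag variety $Y$, let $\nu(Y)$ be the maximum of $\nu(H^*(Y),\lambda)$ over all weights. By Lemma \ref{nu} it is attained by a general weight. If $P\subseteq Q$ are parabolic, the Leray--Hirsch theorem shows that $H^*(G/P)$ is free over $H^*(G/Q)$, with quotient $H^*(Q/P)$. Hence
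\begin{equation}\label{fibration}
\nu(G/P)\geq\nu(G/Q)+\nu(Q/P).
\end{equation}
The fibre $Q/P$ is a partial flag variety of a group whose Coxeter number is at most $h$.

\section{The Maximal Parabolic Flag Varieties}

\begin{prop}\label{maximal}
Let $G$ be simple and $p\geq h$. Let $Y=G/P$, where $P$ is the maximal parabolic subgroup attached to a fundamental weight $\varpi$.
\begin{enumerate}[i)]
\item If $Y$ is minuscule or cominuscule, or is the quadric of type $G_2$, then $\nu(Y)\geq\dim Y$.
\item If $G$ has type $F_4$, the Levi subgroup has type $B_3$ and $p>13$, then $\nu(Y)\geq\dim Y=15$.
\item If $G$ has type $E_8$ and the Levi subgroup has type $E_7$, then $\nu(Y)\geq\dim Y-\delta=57-\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Outside type $A$ the Coxeter number is even and at least $4$, so there $p>h$, $p$ is odd and $p\nmid|W|$. Let $E_i,F_i$ be the Chevalley generators, and let $2\rho^\vee=\sum c_i\alpha_i^\vee$ be the sum of the positive coroots.

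Suppose that $\varpi$ is minuscule. The Schubert classes $P_\mu$ of $Y$ are indexed by $\mu\in W\varpi$, and $P_\mu$ has degree $\frac12\dim Y-\langle\mu,\rho^\vee\rangle$. Chevalley's formula \cite{BGG} becomes
$$\varpi\cdot P_\mu=\sum_{i\,:\,\langle\mu,\alpha_i^\vee\rangle=1}P_{\mu-\alpha_i}.$$
This is the action of $e=\sum F_i$ on the standard basis of the minuscule representation \cite[5A.1]{Ja}. So we may identify $H^*(Y)$ with that representation over $\kk$. If $f=\sum c_iE_i$, then $[e,f]$ acts in degree $j$ as $2j-\dim Y$. We now go through the cases.

\medskip
\textbf{Grassmannians.} In type $A_n$ we have $H^*(Y)\cong\Lambda^r[0,n]$ for some $r\leq n$, with degrees lowered by $\binom r2$. Since $r<p$, the exterior power is a summand of $[0,n]^{\otimes r}$. By Lemma \ref{tensor},
$$\nu(Y)\geq rn-r(r-1)=\dim Y.$$

\medskip
\textbf{Projective spaces and quadrics.} Here $p$ is odd and $Y$ has degree $1$ or $2$, so $\varpi^m\neq 0$ for $m=\dim Y$. The strings are $[0,m]$ and, for a quadric of even dimension, $[m/2,m/2]$.

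\medskip
\textbf{Spinor varieties and Lagrangian Grassmannians.} The spinor varieties of types $B_n$ and $D_{n+1}$ are isomorphic. The Lagrangian Grassmannian of type $C_n$ has the same cohomology ring over $\kk$, since it gives the same invariants in the same coinvariant algebra. In all three cases $h=2n$, so it suffices to treat type $B_n$.

Let $S$ be the spin representation and $N$ the vector representation, and give a vector of weight $\mu$ the degree $-\langle\mu,\rho^\vee\rangle$. Then $N=[-n,n]$. The even Clifford algebra gives equivariant isomorphisms
$$S\otimes S\cong\operatorname{End}(S)\cong\bigoplus_{j=0}^n\Lambda^{2j}N.$$
As $2j<p$, each $\Lambda^{2j}N$ is a summand of $N^{\otimes 2j}$. Lemma \ref{tensor} yields $2\nu(S)=\nu(S\otimes S)\geq 0$. Raising degrees by $\frac12\dim Y$ gives $\nu(Y)\geq\dim Y$.

\medskip
\textbf{Types $E_6$ and $E_7$.} The Poincar\'e polynomials of $Y$ are
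$$(1+q+\ldots+q^8)(1+q^4+q^8)\qquad\text{and}\qquad(1+q+\ldots+q^{13})(1+q^5)(1+q^9).$$
Their coefficients are at most $3$. So between consecutive degrees $\varpi$ acts by a matrix with entries $0$ and $1$ and with at most three rows and columns. The minors of such a matrix lie in $\{0,\pm1,\pm2\}$, so its rank over $\kk$ equals its rank over $\mathbb{Q}$.

By hard Lefschetz over $\mathbb{Q}$, the map $\varpi$ is therefore injective on the degrees below $\frac12\dim Y$, and surjective onto the degrees above it. Thus every string satisfies $2a\leq\dim Y\leq 2b$, and Lemma \ref{casimir} applies. This proves \emph{(i)}.

\medskip
\textbf{Type $F_4$.} For now let $p\geq 13$. Choose coordinates $x_1,\ldots,x_4$ in which the long roots are $\pm x_i\pm x_j$ and $\varpi=x_1$. Let $\sigma_j$ and $\pi_j$ be the elementary symmetric functions and the power sums of $x_1^2,\ldots,x_4^2$. The polynomials
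$$I_k=\sum_{i<j}\big((x_i+x_j)^{2k}+(x_i-x_j)^{2k}\big)=(8-2^{2k-1})\pi_k+\sum_{l=1}^{k-1}\binom{2k}{2l}\pi_l\pi_{k-l}$$
are $W$-invariant. We have $I_1=6\sigma_1$ and $I_3\equiv-72\sigma_3$ modulo $\sigma_1$. Modulo $\sigma_1$ and $\sigma_3$ we have
$$\pi_1=\pi_3=0,\qquad\pi_2=-2\sigma_2,\qquad\pi_4=2\sigma_2^2-4\sigma_4,\qquad\pi_6=-2\sigma_2^3+6\sigma_2\sigma_4.$$
This gives $I_4\equiv 40(\sigma_2^2+12\sigma_4)$ and, modulo $I_4$ as well, $I_6\equiv 480\sigma_2^3$. These four invariants define a complete intersection of dimension $2\cdot6\cdot8\cdot12=|W|$ over $\kk$. Therefore
\begin{equation}\label{F4}
H^*(X)=\kk[x_1,\ldots,x_4]/(\sigma_1,\ \sigma_3,\ \sigma_2^2+12\sigma_4,\ \sigma_2^3).
\end{equation}

Put $t=x_1$ and $y=\sigma_2$. The polynomial invariants of $W(B_3)$ form the ring $\kk[t,\sigma_1,\sigma_2,\sigma_3]$, and $\sigma_4=-t^8+\sigma_1t^6-\sigma_2t^4+\sigma_3t^2$. Hence
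$$H^*(Y)=\kk[t,y]/(y^2-12t^4y-12t^8,\ y^3).$$
The first relation alone gives
\begin{equation}\label{ycube}
y^3=12t^8(13y+12t^4),\qquad y^4=12t^{12}(14y+13t^4).
\end{equation}
So $H^*(Y)$ is the quotient of the free $\kk[t]$-module on $1,y$ by these two elements. If $p>13$, use the basis $1,y'$ with $y'=13y+12t^4$. Since $13(14y+13t^4)=14y'+t^4$, the relations become $t^8y'=t^{16}=0$. Thus $H^*(Y)=[0,15]\oplus[4,11]$, which proves \emph{(ii)}.

\medskip
\textbf{Type $E_8$.} Here $\varpi$ is the highest root, of height $29$. Let $\mathfrak g$ be the Chevalley Lie algebra over $\kk$, graded by the height plus $29$, so that its degrees run from $0$ to $58$. Put $e=\operatorname{ad}\sum E_i$ and $f=\operatorname{ad}\sum c_iF_i$. Then $[e,f]$ acts in degree $j$ as $2j-58$. The derivation $e^p$ raises heights by $p\geq 31$, so it kills the generators $E_i,F_i$ and is zero.

By Springer \cite{Sp}, the centralizer of $\sum E_i$ in $\mathfrak g$ has dimension $8$ when $p>5$. So $\mathfrak g$ has $8$ strings. As $\dim\mathfrak g^{29}=8$, all of them pass through degree $29$. By Lemma \ref{casimir}, each string $[a,b]$ of $\mathfrak g$ has length $p$ or satisfies $a+b=58$.

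We next compare $\mathfrak g$ with $H^*(Y)$. Let $(a_{ij})$ be the Cartan matrix. Lusztig's canonical basis $\{u_i\}\cup\{v_\alpha\}_{\alpha\in\Phi}$ of $\mathfrak g$ is a Chevalley basis up to signs \cite[\S\S 3, 5]{Ge}, and it satisfies
$$ev_{-\alpha_i}=u_i,\qquad eu_i=\sum_j|a_{ij}|v_{\alpha_j},\qquad ev_\alpha=\sum_{i\,:\,\alpha+\alpha_i\in\Phi}v_{\alpha+\alpha_i}\quad(-\alpha\text{ not simple}).$$
Index the Schubert class of the coset of $w$ by the root $\alpha=-w\varpi$. Then $P_\alpha$ has degree $29+\hgt(\alpha)$ if $\alpha<0$, and $28+\hgt(\alpha)$ if $\alpha>0$. Chevalley's formula takes the following form \cite[\S\S 1--2]{Ju}:
$$\varpi P_{-\alpha_i}=\sum_j|a_{ij}|P_{\alpha_j},\qquad\varpi P_\alpha=\sum_{i\,:\,\alpha+\alpha_i\in\Phi}P_{\alpha+\alpha_i}\quad(-\alpha\text{ not simple}).$$
Send $P_\alpha$ to $ev_\alpha$ if $\alpha<0$, and to $v_\alpha$ if $\alpha>0$. This map raises degrees by $1$ and intertwines $\varpi$ with $e$. It is an isomorphism onto $e\mathfrak g$, because all strings of $\mathfrak g$ pass through degree $29$.

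The strings of $H^*(Y)$ are therefore the $[a,b-1]$, where $[a,b]$ runs over the strings of $\mathfrak g$. If $a+b=58$, the endpoints add up to $57$. Otherwise $b=a+p-1$, and they add up to $2a+p-2\geq p-2$. Hence $\nu(Y)\geq\min(57,p-2)=57-\delta$.
\end{proof}

\section{Type $F_4$ in Characteristic $13$}

For $p=13$ the relations \eqref{ycube} give $H^*(Y)=[0,11]\oplus[4,15]$. Both strings are short, so $\nu(Y)=11<\dim Y$, and \eqref{fibration} is not enough. We use a factorization of $\lambda^{13}$ to pass to a smaller algebra.

\begin{prop}\label{thirteen}
If $G$ has type $F_4$ and $p=13$, then $\nu(X)\geq 24$.
\end{prop}
\begin{proof}
Keep the notation of \eqref{F4} and put
$$R=\kk[x_1,\ldots,x_4]/(\sigma_1,\ \sigma_3,\ \sigma_2^2+12\sigma_4).$$
This is a one-dimensional Cohen--Macaulay ring, and $H^*(X)=R/y^3R$. By \eqref{ycube} we have $y^3=x_1^{12}$ in $R$. By symmetry, $y^3=x_j^{12}$ for every $j$. For a linear form $\lambda=\sum a_jx_j$ write $\lambda'=\sum a_j^{13}x_j$. Then
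\begin{equation}\label{factor}
\lambda^{13}=y^3\lambda'\qquad\text{in }R.
\end{equation}

\emph{Step 1.} Consider the finite dimensional algebra
$$A_0=R/x_1R=\kk[x_2,x_3,x_4]/(\sigma_1,\sigma_3,\sigma_2^2).$$
It is a quotient of $H^*(X)$, so its linear forms have $13$-th power zero. Put $z=x_2$. The ring $\kk[x_2,x_3,x_4]$ is free over the ring $\kk[z,\sigma_1,\sigma_2]$ of invariants of $W(B_2)$, and $\sigma_3=z^6-\sigma_1z^4+\sigma_2z^2$. So $A_0$ is free over
$$C_0=\kk[z,y]/(y^2,\ z^2(y+z^4)),$$
and the quotient is the cohomology of the flag variety of type $B_2$.

As a $\kk[z]$-module, $C_0$ is generated by $1$ and $y+z^4$, with relations $z^{10}=0$ and $z^2(y+z^4)=0$. Thus $C_0=[0,9]\oplus[4,5]$ and $\nu(C_0,z)=9$. The flag variety of type $B_2$ has $\nu\geq 4$, by \eqref{fibration} and Proposition \ref{maximal}. Lemma \ref{degeneration} now provides a linear form $\mu$ in $x_2,x_3,x_4$ with $\nu(A_0,\mu)\geq 13$.

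\emph{Step 2.} Take $\lambda=x_1+\eps\mu$, so that $\lambda'=x_1+\eps^{13}\mu'$. Since $R/x_1R$ is finite dimensional, $\lambda$ and $\lambda'$ are non-zero-divisors in $R$ for all $\eps$ in a Zariski neighbourhood of $0$. On this neighbourhood the algebras $A_\eps=R/\lambda'R$ have constant graded dimension.

Let $e_\eps$ be multiplication by $\mu-\eps^{12}\mu'$ on $A_\eps$. Then $\eps e_\eps$ is multiplication by $\lambda$, so \eqref{factor} shows that $e_\eps^{13}=0$ for $\eps\neq0$. We have thus obtained a family of modules whose member at $\eps=0$ is $(A_0,\mu)$. By Lemma \ref{nu} we can fix $\eps\neq 0$ in the neighbourhood such that $\nu(R/\lambda'R,\lambda)\geq 13$.

\emph{Step 3.} The ring $R$ is a free graded $\kk[\lambda]$-module of finite rank, and $y^3$ acts injectively on it with degree $12$. By the graded Smith normal form there are homogeneous bases $\{u_j\}$ and $\{w_j\}$ with $y^3u_j=\lambda^{l_j}w_j$. Then \eqref{factor} gives $l_j\leq 13$ and $\lambda'w_j=\lambda^{13-l_j}u_j$.

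Put $s_j=\deg w_j$, so that $\deg u_j=s_j+l_j-12$. Omitting empty strings, we find
$$R/y^3R\cong\bigoplus_j\,[s_j,\ s_j+l_j-1],\qquad R/\lambda'R\cong\bigoplus_j\,[s_j+l_j-12,\ s_j].$$
In both sums the short strings are those with $0<l_j<13$. For each such $j$, the sum of the endpoints is larger by $11$ in the first module. Hence $\nu(H^*(X),\lambda)=\nu(R/\lambda'R,\lambda)+11\geq 24$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{frobenius} and \ref{nu} it remains to prove that $\nu(X)\geq d-\delta$. We use induction on the rank. The K\"unneth formula and Lemma \ref{tensor} reduce us to simple $G$.

Type $F_4$ with $p=13$ is Proposition \ref{thirteen}. In every other case Proposition \ref{maximal} provides a maximal parabolic subgroup $P$ with $\nu(G/P)\geq\dim G/P-\delta$. Its Levi subgroup has no factor of type $E_8$, so $\nu(P/B)\geq\dim P/B$ by induction. Now apply \eqref{fibration}.
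\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Suppose that $i+k<p$. Then the right hand side of \eqref{exact} is zero, so we only need to check that $2i+k\leq d-\delta$. This is the hypothesis if $\delta=0$. Otherwise $p\leq 53$ and $G$ has $r\geq 1$ factors of type $E_8$, and
$$2i+k\leq 2p-3\leq 61+p\leq 120r-r(59-p)\leq d-\delta.$$

Suppose that $i+k\geq p$, and let $\lambda$ be any weight. Let $j\leq i$ be maximal with $\lambda^j\neq 0$. Then $\lambda^{j+k}=0$: this follows from maximality if $j<i$, and from $\lambda^p=0$ if $j=i$. By Poincar\'e duality and generation by weights, there is a product $u$ of $i-j$ weights with $u\lambda^j\neq 0$. This class lies in $H^{2i}(X)$ and is killed by $\lambda^k$.

Statement \emph{(i)} is the case $2i+k=d$. For \emph{(ii)}, recall that the $b_i$ are symmetric and unimodal. By duality, the Weak Lefschetz Property therefore means that $\lambda$ is injective on $H^{2i}(X)$ whenever $2i+1\leq d$. The largest value of $i+1$ in this range is $\lceil d/2\rceil$.
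\end{proof}

\begin{proof}[Proof of Corollary \ref{ranks}]
Let $r(i,k)$ be the rank of $\lambda^k$ on $H^{2i}(X)$. By \eqref{exact},
$$r(i,k)=b_i-r(i+k-p,\,p-k).$$
The pair $(i+k-p,\,p-k)$ again lies in the range of Theorem \ref{main}, so we can iterate to get the formula.

If $\delta=0$, the duality $r(i,k)=r(d-i-k,k)$ determines all the remaining ranks. The monomial algebra has the same Betti numbers as $X$ and satisfies Poincar\'e duality. With degrees halved it is $\bigotimes_j[0,m_j]$, where $m_j<p$ and $\sum m_j=d$, so it has $\nu\geq d$ by Lemma \ref{tensor}. Its ranks are therefore given by the same formulas, and the ranks determine the strings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Applying \eqref{fibration} and Proposition \ref{maximal}\emph{(i)} along the chain gives $\nu(G/P)\geq m$, where $m=\dim G/P$. By Lemma \ref{nu} this is the first statement. If $p>m$, the right hand side of \eqref{exact} vanishes in the whole range, so a general weight has the HLP. If $p\leq m$, then $\lambda^m=0$ for every weight by Lemma \ref{frobenius}.
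\end{proof}

\section{Symplectic Grassmannians}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $q=2n-3$ and $m=\dim Y_n=3q-3$. Let $\mathcal S$ be the tautological bundle on the Grassmannian $\mathrm{Gr}(3,2n)$, and write $s_\kappa$ for the Schur polynomials in the Chern roots $x_1,x_2,x_3$ of $\mathcal S^*$. The subvariety $Y_n$ is the zero locus of a regular section of $\Lambda^2\mathcal S^*$, so its class is $\prod_{i<j}(x_i+x_j)=s_{21}$.

The space $H^2(Y_n)$ is spanned by $\lambda=s_1$. Put $c=s_{11}$. In the coinvariant algebra of type $C_n$ the only quadratic relation is $x_1^2+\ldots+x_n^2$. Since $n\geq 4$, the classes $\lambda^2$ and $c$ form a basis of $H^4(Y_n)$. We compute the form $(u,v)\mapsto\int_{Y_n}\lambda^{m-4}uv$ in this basis. The HLP requires it to be non-degenerate.

The integral of $s_\kappa s_1^{3q-|\kappa|}$ over the Grassmannian counts the standard tableaux on the complement of $\kappa$ in a $3\times q$ rectangle. By the Frobenius formula for this number, it equals
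$$\frac{2\,(3q-|\kappa|)!}{q!\,(q+1)!\,(q+2)!}\cdot\dim V_\kappa\cdot\prod_{(i,j)\in\kappa}(q+i-j),$$
where $V_\kappa$ is the irreducible representation of $GL_3(\mathbb C)$ of highest weight $\kappa$. Pieri's rule gives
$$s_{21}c=s_{32}+s_{311}+s_{221},\qquad s_{21}c^2=s_{43}+2s_{421}+2s_{331}+2s_{322}.$$
The dimensions of $V_\kappa$ are $8$ for $\kappa=21$, then $15,6,3$ in the first sum, and $24,15,6,3$ in the second. With $K=2(q-1)q(q+1)/\big(q!\,(q+1)!\,(q+2)!\big)$ we obtain
\begin{align*}
\int_{Y_n}\lambda^m&=8K\,m!,\\
\int_{Y_n}\lambda^{m-2}c&=24K\,(m-2)!\,(q^2-q-1),\\
\int_{Y_n}\lambda^{m-4}c^2&=24K\,(m-4)!\,q(q-2)(3q^2-4q-5).
\end{align*}
The determinant of the form is therefore
$$576K^2\,(m-2)!\,(m-4)!\,(q-2)(q-3)(4q^2-2q-5).$$
For example, $n=4$ gives $2112\cdot400-912^2=2^8\cdot3\cdot17$.

For $p>m$ all factors except the last are units in $\Z_{(p)}$, and the last equals $\varphi(n)=16n^2-52n+37$. So the HLP fails whenever $p$ divides $\varphi(n)$.

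Finally, $\varphi$ is irreducible over $\mathbb Q$, since its discriminant is $336$. For an irreducible integer polynomial of degree at least $2$, the largest prime factor $p_x$ of the product of its values at $1,\ldots,x$ satisfies $p_x/x\ra\infty$ \cite{Er}. For large $x$ the prime $p_x$ divides $\varphi(n)$ for some $4\leq n\leq x$, and then $p_x/\dim Y_n\geq p_x/(6x)$.
\end{proof}

\begin{thebibliography}{KMRR}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973).

\bibitem[De]{De} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Er]{Er} P. Erd\H{o}s, \emph{On the greatest prime factor of $\prod_{k=1}^x f(k)$}, J. London Math. Soc. 27 (1952).

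\bibitem[Ge]{Ge} M. Geck, \emph{On the construction of semisimple Lie algebras and Chevalley groups}, Proc. Amer. Math. Soc. 145 (2017), arXiv:1602.04583.

\bibitem[GM]{GM} G. Georgiev and O. Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. 175 (1994).

\bibitem[HM]{HM} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993).

\bibitem[HW]{HW} T. Harima and J. Watanabe, \emph{The finite free extension of Artinian $K$-algebras with the strong Lefschetz property}, Rend. Sem. Mat. Univ. Padova 110 (2003); erratum, 112 (2004).

\bibitem[IMM]{IMM} A. Iarrobino, P. Macias Marques and C. McDaniel, \emph{Free extensions and Jordan type}, arXiv:1806.02767.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem[Ju]{Ju} D. Juteau, \emph{Cohomology of the minimal nilpotent orbit}, Transform. Groups 13 (2008), arXiv:0704.3417.

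\bibitem[KMRR]{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed, \emph{Lefschetz properties for monomial complete intersections}, arXiv:2609.09534.

\bibitem[KV]{KV} A.~R. Kustin and A. Vraciu, \emph{The weak Lefschetz property for monomial complete intersections in positive characteristic}, arXiv:1110.2822.

\bibitem[McD]{McD} C. McDaniel, \emph{The strong Lefschetz property for coinvariant rings of finite reflection groups}, arXiv:0909.4184.

\bibitem[Pa]{Pa} L. Patimo, \emph{The Hard Lefschetz Theorem in positive characteristic for the Flag Varieties}, arXiv:1608.04202.

\bibitem[Se]{Se} G.~M. Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. 141 (2000).

\bibitem[Sp]{Sp} T.~A. Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES 30 (1966), 115--141.

\bibitem[Ste]{Ste} J.~R. Stembridge, \emph{A weighted enumeration of maximal chains in the Bruhat order}, J. Algebraic Combin. 15 (2002).

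\end{thebibliography}

\end{document}
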